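\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,times,hyperref}

\title[Spherical codes of polynomial size]{New upper bounds for spherical codes of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\SDP}{\operatorname{SDP}}

\begin{document}

\begin{abstract}
C.~Bachoc and F.~Vallentin bounded the size of spherical codes by a
semidefinite program. We show that their bound can beat linear programming
by a power of the dimension: for every $k\geq2$ there is a range of angles
where it is $O(n^k)$ while the linear programming bound has order at least
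$n^{k+1/4}$. For $k=2$ our estimate is asymptotically attained in part of
this range. With inequalities on four points we also prove that, on an
interval of inner products around $1/\sqrt n$, the classical bound for
antipodal codes holds for all codes.
\end{abstract}

\maketitle

\section{Introduction}

Let $A(n,\theta)$ be the largest number of points on the unit sphere $\Sn$
with pairwise inner products at most $s=\cos\theta$. The classical upper
bound for this number is the linear programming (LP) bound of P.~Delsarte,
J.M.~Goethals and J.J.~Seidel \cite{DGS}. C.~Bachoc and F.~Vallentin
\cite[Th.~4.2]{BV} strengthened it to a semidefinite program (SDP) involving
triples of points. We write $\LP(n,\theta)$ and $\SDP(n,\theta)$ for the
infima of these bounds over all degrees, so that
\[
A(n,\theta)\leq\SDP(n,\theta)\leq\LP(n,\theta).
\]

The SDP has mostly been solved by computer, one dimension at a time. In high
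dimensions the best bounds have come from the LP. For fixed $\theta$, the
exponent of G.A.~Kabatiansky and V.I.~Levenshtein \cite{KL} was recently
improved in \cite[Ch.~2]{OA}, and A.~Salmon \cite{Sa} determined the exact
exponent of the LP.

We are concerned with $s$ of order $n^{-1/2}$, where codes have polynomial
size. Let
\[
\xi_1=0,\qquad \xi_2=1,\qquad \xi_3=\sqrt3,\qquad\ldots
\]
be the largest zeros of the Hermite polynomials $\He_1,\He_2,\He_3,\ldots$
for the weight $e^{-X^2/2}$. Levenshtein's bound \cite{Le} has order $n^k$ at
$s\sqrt n=\xi_k$, and order $n^{k+1/2}$ when $s\sqrt n$ is fixed strictly
between $\xi_k$ and $\xi_{k+1}$. For $k=1$, I.~Balla \cite{Ba} delayed this
jump by proving $A(n,\theta)\leq(2+o(1))n$ for $s=o(n^{-2/3})$.

In this paper we delay the jump for every $k\geq2$. Let
\[
s=\xi_kn^{-1/2}+\gamma n^{-3/4},\qquad
0<\gamma<(\xi_k-\xi_{\lceil k/2\rceil})^{-1/2}.
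\]
We prove in Theorem~\ref{th:sdp} and Proposition~\ref{prop:lp} that
\begin{equation}\label{intro1}
\SDP(n,\theta)=O(n^k),\qquad\text{whereas}\qquad
\LP(n,\theta)\geq(\gamma+o(1))\frac{n^{k+1/4}}{k!}.
\end{equation}
To our knowledge the LP gave the best known order of magnitude for these
angles, so \eqref{intro1} improves the upper bound on $A(n,\theta)$ by a
factor of order $n^{1/4}$. If $s=\xi_kn^{-1/2}+o(n^{-3/4})$, our bound is
$(2+o(1))n^k/k!$. For $k=2$ and $n$ a power of $4$, this constant cannot be
improved.

For $k=2$ we also obtain a bound with no error term. Theorem~\ref{th:exact}
states that
\begin{equation}\label{intro2}
A(n,\theta)\leq\frac{2n(n+2)(1-s^2)}{3-(n+2)s^2}
\quad\text{if } n\geq1024,\ \
\frac1{n+2}\leq s^2\leq\frac1n+\frac1{10\,n^{3/2}}.
\end{equation}
For antipodal codes this inequality is classical (see \cite{DGS2,Le}). We
remove that hypothesis.

At $s=1/\sqrt n$ the right hand side of \eqref{intro2} is $n(n+2)$. For
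$n=4^m$ this is the size of the Kerdock spherical codes \cite{CCKS}, whose
optimality is already known. It is due to O.R.~Musin \cite{M} for $m=1$, to
H.~Cohn, D.~de~Laat and N.~Leijenhorst \cite{CLL} for $2\leq m\leq5$, and to
Cheng \cite{Ch} for the remaining $m$. We claim no novelty for this case of
\eqref{intro2}. We know Cheng's work only from the report in \cite{CLL}, and
so cannot compare its method or its full scope with Section~\ref{pairs}.

Both proofs start from an idea of Musin \cite{M} and F.~Pfender \cite{Pf}.
The polynomial of the LP method may be allowed to be positive near $-1$,
because few code points fit near the antipode of a given one. For
\eqref{intro1} we let it be positive up to a point of order $-n^{-1/4}$, and
we compensate with explicit three-point kernels. For \eqref{intro2} we treat
each nearly antipodal pair of points as a single object and compare such
pairs with each other.

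Section~\ref{review} recalls the two methods. The two halves of
\eqref{intro1} are proved in Sections~\ref{sdp} and~\ref{lp}, and
\eqref{intro2} in Section~\ref{pairs}. Section~\ref{results} lists
consequences and says what remains open.

\section{Review of the LP and SDP Methods}\label{review}

Throughout, $0<s=\cos\theta<1$ and $I=[-1,s]$. A \emph{code} is a subset of
$\Sn$ whose distinct points have inner products in $I$.

Let $\sigma$ be the probability measure on $[-1,1]$ with density proportional
to $(1-t^2)^{(n-3)/2}$. Let $Z_i$ be its monic orthogonal polynomials and
$P_i^n=Z_i/Z_i(1)$. We have
\[
Z_{i+1}=tZ_i-b_iZ_{i-1},\qquad b_i=\frac{i(n+i-3)}{(n+2i-2)(n+2i-4)}.
\]
A polynomial $f=\sum f_iP_i^n$ is \emph{positive definite} if all
$f_i\geq0$. Products of positive definite polynomials are positive definite.
The number $\LP(n,\theta)$ is the infimum of $f(1)/f_0$ over positive definite
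$f$ with $f_0>0$ and $f\leq0$ on $I$.

Fix $i$ and let $n\to\infty$. Since $nb_i=i+O(1/n)$, the polynomial
$\widehat Z_i(X)=n^{i/2}Z_i(X/\sqrt n)$ equals $\He_i(X)+O(1/n)$
coefficientwise. The largest zero $z_i$ of $Z_i$ and the norm of $Z_i$
satisfy
\[
z_i=\xi_in^{-1/2}+O(n^{-3/2}),\qquad
\|Z_i\|^2:=\int Z_i^2\,d\sigma=b_1\cdots b_i=(i!+o(1))n^{-i}.
\]
Put $q_k=Z_k/(t-z_k)$. The Christoffel--Darboux formula reads
\begin{equation}\label{CD}
q_k(t)=\frac{\|Z_{k-1}\|^2}{Z_{k-1}(z_k)}
\sum_{i=0}^{k-1}\frac{Z_i(z_k)}{\|Z_i\|^2}Z_i(t).
\end{equation}
All coefficients here are positive, so $q_k$ is positive definite. From
\eqref{CD}, the identity $\He_k'=k\He_{k-1}$ and $\int Z_kq_k\,d\sigma=0$ we
get
\begin{equation}\label{qnorm}
\begin{gathered}
\int q_k^2\,d\sigma=\|Z_{k-1}\|^2\frac{Z_k'(z_k)}{Z_{k-1}(z_k)}
=(k!+o(1))n^{1-k},\\
\int tq_k^2\,d\sigma=z_k\int q_k^2\,d\sigma.
\end{gathered}
\end{equation}

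The following is a weak form of Levenshtein's bound.

\begin{lemma}\label{lem:lev}
Fix $j\geq1$ and $\xi<\xi_j$. For large $n$ there is a positive definite
polynomial $g$ with $g\leq0$ on $[-1,\xi/\sqrt n]$, $g_0>0$ and
$g(1)/g_0=O(n^{j-1/2})$.
\end{lemma}

\begin{proof}
Take $g=(t-\xi/\sqrt n)q_j^2=Z_jq_j+(z_j-\xi/\sqrt n)q_j^2$. Then
$g(1)\to1$, and $g_0$ has order $n^{1/2-j}$ by \eqref{qnorm}.
\end{proof}

We turn to the SDP. Let
\begin{gather*}
D=\{(u,v,t)\in I^3: 1+2uvt-u^2-v^2-t^2\geq0\},\\
Q_l(u,v,t)=\big((1-u^2)(1-v^2)\big)^{l/2}
P_l^{n-1}\Big(\frac{t-uv}{\sqrt{(1-u^2)(1-v^2)}}\Big).
\end{gather*}
Thus $Q_0=1$, $Q_1=t-uv$, and $Q_l(1,u,u)=0$ for $l\geq1$. By a \emph{kernel}
we mean a finite sum of terms $p(u)p(v)Q_l(u,v,t)$ with $p$ continuous on
$I\cup\{1\}$. We use the theorem of Bachoc and Vallentin in the following
form.

\begin{proposition}\label{prop:bv}
Suppose $\LP(n,\theta)<\infty$. Let $f$ be positive definite with $f_0>0$,
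and let $K$ be a kernel such that

(a) $K\leq0$ on $D$, and

(b) $f(u)+K(u,u,1)+2K(1,u,u)\leq0$ for all $u\in I$.

\noindent Then $\SDP(n,\theta)\leq(f(1)+K(1,1,1))/f_0$.
\end{proposition}

\begin{proof}
First let all the functions $p$ be polynomials. In the notation of \cite{BV},
the average of $K/f_0$ over the permutations of $u,v,t$ is
$\sum_l\langle F_l,S_l^n\rangle$ for some positive semidefinite matrices
$F_l$. Together with $a_i=f_i/f_0$ and $b_{11}=b_{12}=b_{22}=0$, these form a
feasible solution of \cite[Th.~4.2]{BV} with the stated value.

In general, approximate each $p$ uniformly by a polynomial, so that (a) and
(b) fail by at most $\varepsilon$. Since $\LP(n,\theta)<\infty$, there is a
positive definite $f^*$ with $f^*_0=0$ and $f^*\leq-1$ on $I$. By
\cite[Prop.~3.6]{BV}, $f^*(t)$ is a kernel with polynomial functions $p$.
Adding $\varepsilon f^*(t)$ to $K$ and $\varepsilon(1+f^*(1))f^*$ to $f$
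restores (a) and (b). Now let $\varepsilon\to0$.
\end{proof}

\section{An Asymptotic Solution of the Semidefinite Program}\label{sdp}

Let $\psi\geq0$ be continuous on $I$ and let $B>0$. We say that $\psi$
\emph{has cost $B$} if there is a kernel $K'$, made of terms with $l\geq1$,
such that
\[
K'(u,v,t)+\psi(u)\psi(v)\leq0\ \text{ on }D,\qquad
K'(u,u,1)+\psi(u)^2\leq B\psi(u)\ \text{ on }I.
\]

\begin{lemma}\label{lem:cost}
Suppose $\LP(n,\theta)<\infty$, and let $\psi_1,\psi_2$ have costs
$B_1,B_2$. Let $f$ be positive definite with $f_0>0$ and
$f\leq\alpha_1\psi_1+\alpha_2\psi_2$ on $I$, where $\alpha_i\geq0$. Then
\[
\SDP(n,\theta)\leq\frac{f(1)+\alpha_1B_1+\alpha_2B_2}{f_0}.
\]
\end{lemma}

\begin{proof}
Set $\psi_i(1)=-B_i$ and $K_i=(K_i'+\psi_i(u)\psi_i(v))/B_i$. Then $K_i\leq0$
on $D$, $K_i(1,1,1)=B_i$, and
\[
K_i(u,u,1)+2K_i(1,u,u)\leq\psi_i(u)-2\psi_i(u)=-\psi_i(u).
\]
Apply Proposition~\ref{prop:bv} to $K=\alpha_1K_1+\alpha_2K_2$.
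\end{proof}

\begin{theorem}\label{th:sdp}
Fix $k\geq2$ and $\gamma\geq0$. Let $n\to\infty$ and
$\cos\theta=\xi_kn^{-1/2}+(\gamma+o(1))n^{-3/4}$.

(a) If $\gamma^2(\xi_k-\xi_{\lceil k/2\rceil})<1$, then
$A(n,\theta)\leq\SDP(n,\theta)=O(n^k)$.

(b) If $\gamma^2(\xi_k-\xi_{\lfloor k/2\rfloor})<1$, then
\[
A(n,\theta)\leq\SDP(n,\theta)\leq
\frac{2+o(1)}{1-\gamma\sqrt{\xi_k-\xi_{\lfloor k/2\rfloor}}}\cdot\frac{n^k}{k!}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lev} for the index $k+1$, $\LP(n,\theta)$ is finite for
large $n$. Let $j=\lceil k/2\rceil$ in case (a) and $j=\lfloor k/2\rfloor$ in
case (b). Fix $a'$ and $a$ with
\[
\sqrt{\xi_k-\xi_j}<a'<a<2\sqrt{\xi_k},\qquad \gamma a<1.
\]
Put $c=an^{-1/4}$ and $q=q_k$. We use the polynomial
\[
f(t)=(t+c)(t-s)q(t)^2=(t+c)\big(Z_kq-(s-z_k)q^2\big).
\]

\smallskip\noindent\emph{The polynomial is positive definite.}
By \eqref{qnorm},
\begin{equation}\label{f0}
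f_0=\|Z_k\|^2-(s-z_k)(c+z_k)\int q^2\,d\sigma=(1-\gamma a+o(1))\,k!\,n^{-k}.
\end{equation}
The leading coefficient of $f$ is $1$. For the remaining coefficients, put
$\widehat q=\widehat Z_k/(X-z_k\sqrt n)$. Then
\[
n^kf(X/\sqrt n)=an^{1/4}\,\widehat Z_k\,\widehat q+O(1)
\]
coefficientwise. So it suffices to show that the limit
$\He_k\cdot\He_k/(X-\xi_k)$ of $\widehat Z_k\widehat q$ has a positive
coefficient at $\He_i$ for $1\leq i\leq2k-1$.

By the limit of \eqref{CD}, $\He_k/(X-\xi_k)$ is a combination of
$\He_0,\dots,\He_{k-1}$ with positive coefficients. For $l<k$ we have
\[
\He_k\He_l=\sum_{r=0}^l r!\binom kr\binom lr\He_{k+l-2r}.
\]
The case $l=k-1$ supplies every odd $i$ in our range, and $l=k-2$ supplies
every even $i$. Hence $f$ is positive definite for large $n$.

\smallskip\noindent\emph{The interval $[-1,-2\sqrt s]$.}
Let $\chi$ be continuous with values in $[0,1]$, equal to $1$ for
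$u\leq-2\sqrt s$ and to $0$ for $u\geq-\sqrt{2s}$. Put
\[
\psi_1(u)=\chi(u)u^4,\qquad K'=2\chi(u)\chi(v)u^3v^3(t-uv).
\]
If $\chi(u)\chi(v)\neq0$ and $t\leq s$, then $uv\geq2s$, and so
$t-uv\leq-uv/2$. Therefore $K'+\psi_1(u)\psi_1(v)\leq0$ on $D$. Moreover
\[
K'(u,u,1)+\psi_1(u)^2=\chi(u)^2u^4(2u^2-u^4)\leq\psi_1(u).
\]
So $\psi_1$ has cost $1$.

\smallskip\noindent\emph{The interval $[-2\sqrt s,-c]$.}
Let $\psi_2$ be continuous with values in $[0,1]$, equal to $1$ on this
interval and to $0$ outside $[-3\sqrt s,-a'n^{-1/4}]$. Fix $\xi$ with
$\xi_k-a'^2<\xi<\xi_j$. Let $(u,v,t)\in D$ with $\psi_2(u)\psi_2(v)\neq0$.
Then $t-uv\leq(\xi_k-a'^2+o(1))n^{-1/2}$, while $\sqrt{(1-u^2)(1-v^2)}$ lies
in $[1-9s,1]$. Hence for large $n$
\[
t':=\frac{t-uv}{\sqrt{(1-u^2)(1-v^2)}}\in\Big[-1,\frac{\xi}{\sqrt{n-1}}\Big].
\]
Take $g=\sum g_lP_l^{n-1}$ from Lemma~\ref{lem:lev} in dimension $n-1$, and
put
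\[
K'=\psi_2(u)\psi_2(v)\sum_{l\geq1}\frac{g_l}{g_0}P_l^{n-1}(t').
\]
This is a kernel, because the functions $\psi_2(u)(1-u^2)^{-l/2}$ are
continuous. Since
\[
K'+\psi_2(u)\psi_2(v)=\psi_2(u)\psi_2(v)\,g(t')/g_0,
\]
the function $\psi_2$ has cost $g(1)/g_0=O(n^{j-1/2})$.

\smallskip\noindent\emph{Conclusion.}
We have $f\leq0$ on $[-c,s]$. The number $s$ and the zeros of $q$ are
$O(n^{-1/2})=o(c)$, so $f(u)\leq(1+o(1))u^{2k}$ uniformly on $[-1,-c]$. As
$k\geq2$, it follows that
\[
f\leq(1+o(1))\big(\psi_1+(4s)^k\psi_2\big)\quad\text{on }I.
\]
Also $f(1)\to1$. Lemma~\ref{lem:cost} and \eqref{f0} give
\[
\SDP(n,\theta)\leq\frac{2+o(1)+O(n^{j-(k+1)/2})}{1-\gamma a}\cdot\frac{n^k}{k!}.
\]
In case (a) the exponent $j-(k+1)/2$ is at most $0$. In case (b) it is
negative, and we let $a$ decrease to $\sqrt{\xi_k-\xi_j}$.
\end{proof}

\section{The Limit of the LP Method}\label{lp}

We now show that no choice of polynomial, of any degree, gives such a bound
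in the LP method. The construction follows the quadrature approach of
\cite{Le}.

\begin{proposition}\label{prop:lp}
Fix $k\geq2$. Let $\cos\theta=\xi_kn^{-1/2}+\delta$, where
$n\delta\to\infty$ and $\delta=O(n^{-3/4})$. Then
\[
\LP(n,\theta)\geq(1+o(1))\,\frac{\delta\,n^{k+1}}{k!}.
\]
\end{proposition}

\begin{proof}
Put $\rho=-Z_{k+1}(s)/Z_k(s)$ and $R=Z_{k+1}+\rho Z_k$, so that $R(s)=0$. We
have $Z_k(s)=(s-z_k)q_k(s)$ and $q_k(s)/Z_{k-1}(s)\to k$. The recurrence
therefore gives
\[
\rho=b_k\frac{Z_{k-1}(s)}{Z_k(s)}-s=\frac{1+o(1)}{n\delta}.
\]
In particular $\rho\to0$ and $1/n=O(\rho^2)$.

The polynomial $R$ has $k+1$ simple real zeros, which are separated by the
zeros of $Z_k$ (see \cite[\S3.3]{Sz}). The largest is $s$, since $s>z_k$. All
but the smallest are $O(n^{-1/2})$, and the sum of all of them is $-\rho$. So
they all lie in $I$ for large $n$.

Let $\mu$ be the interpolatory quadrature for $\sigma$ at these zeros. As $R$
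is orthogonal to all polynomials of degree less than $k$, the measure $\mu$
agrees with $\sigma$ up to degree $2k$. Applying this to the squares of the
Lagrange polynomials shows that $\mu$ is a probability measure.

The polynomials $Z_{2k+1}-RZ_k$ and $t^{2k+2}-R\,(Z_{k+1}-\rho Z_k)$ have
degree at most $2k$, and $R$ vanishes on the support of $\mu$. Hence
\begin{align*}
\int Z_{2k+1}\,d\mu&=-\rho\|Z_k\|^2,\\
\int t^{2k+2}\,d\mu&=\int t^{2k+2}\,d\sigma-\|Z_{k+1}\|^2+\rho^2\|Z_k\|^2
=O(\rho^2n^{-k}).
\end{align*}
Let $\zeta$ be a coordinate of a uniformly random point of $S^{n-2}$.
Laplace's formula states that
$P_l^n(t)=\mathbb E\,(t+\mathrm i\zeta\sqrt{1-t^2})^l$. The number in
parentheses has modulus at most $1$. So for all $l\geq2k+2$,
\[
|P_l^n(t)|\leq\mathbb E\,(t^2+\zeta^2)^{k+1}\leq2^kt^{2k+2}+O(n^{-k-1}),
\]
and $\int P_l^n\,d\mu=O(\rho^2n^{-k})$ uniformly in these $l$.

Put $M=Z_{2k+1}(1)/(\rho\|Z_k\|^2)=(1+o(1))\delta n^{k+1}/k!$. The number
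$1+M\int P_l^n\,d\mu$ equals $1$ for $1\leq l\leq2k$, equals $0$ for
$l=2k+1$, and is $1+O(\rho)$ for $l\geq2k+2$. For large $n$ it is thus always
nonnegative. Every $f$ admissible in the LP then satisfies
\[
f(1)\geq f(1)+M\int f\,d\mu\geq(1+M)f_0.\qedhere
\]
\end{proof}

\section{A Bound from Nearly Antipodal Pairs}\label{pairs}

\begin{theorem}\label{th:exact}
Let $n\geq1024$ and $\frac1{n+2}\leq s^2\leq\frac1n+\frac1{10\,n^{3/2}}$. Then
\[
A(n,\theta)\leq N_0:=\frac{2n(n+2)(1-s^2)}{3-(n+2)s^2}.
\]
A code with exactly $N_0$ points is antipodal, and its inner products other
than $\pm1$ belong to $\{0,\pm s\}$.
\end{theorem}

We assign to each nearly antipodal pair of code points, and to each remaining
point, a polynomial on the sphere that is essentially nonpositive on the
code. We then estimate the sum of all these polynomials over the code from
above and from below.

\subsection{Preliminaries}

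The first lemma is due to Pfender \cite{Pf}. We include a short proof.

\begin{lemma}\label{lem:pf}
Let $x$ be a point of a code, and let $y_1,\dots,y_m$ be the code points with
$r_i:=-x\cdot y_i>\sqrt s$. Then $\sum_i(r_i^2-s)\leq1-s$.
\end{lemma}

\begin{proof}
With $S=\sum r_i^2$ we have
\[
0\leq\Big\|\sum_ir_i(y_i+r_ix)\Big\|^2
\leq(1-s)S+s\Big(\sum_ir_i\Big)^2-S^2\leq S(1-s+sm-S).\qedhere
\]
\end{proof}

In particular, if $s<1/8$, at most one code point $y$ has $x\cdot y<-3/4$.

The second lemma is a variant of the familiar Bessel inequality for vectors
with pairwise obtuse angles.

\begin{lemma}\label{lem:bessel}
Let $\kappa\geq0$. Let $a_1,\dots,a_m$ be vectors with
$\|a_i\|^2\leq\alpha+\kappa$ and $\langle a_i,a_j\rangle\leq\kappa$ for
$i\neq j$. Then for all vectors $v_1,\dots,v_m$ of a Euclidean space,
\[
\Big\|\sum_iv_i\otimes a_i\Big\|^2\leq2(\alpha+m\kappa)\sum_i\|v_i\|^2.
\]
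\end{lemma}

\begin{proof}
Adding $\|\sum\|v_i\|a_i\|^2$ to the left hand side gives
\[
\sum_{i,j}\big(\langle v_i,v_j\rangle+\|v_i\|\|v_j\|\big)\langle a_i,a_j\rangle.
\]
Each factor in parentheses lies between $0$ and $2\|v_i\|\|v_j\|$. So the sum
is at most $2\alpha\sum\|v_i\|^2+2\kappa(\sum\|v_i\|)^2$.
\end{proof}

We describe spherical harmonics by tensors. Write $x^i$ for $x^{\otimes i}$,
and $[T]$ for the orthogonal projection of a tensor $T$ onto the symmetric
traceless tensors. For unit vectors, the addition formula reads
$\langle[x^i],[y^i]\rangle=Z_i(x\cdot y)$, where
\begin{gather*}
Z_1=t,\qquad Z_2=t^2-\frac1n,\qquad Z_3=t^3-\frac{3t}{n+2},\\
Z_4=t^4-\frac{6t^2}{n+4}+\frac3{(n+2)(n+4)}.
\end{gather*}
A polynomial $p$ of degree at most $4$ on $\Sn$ has a unique expansion
$p(y)=\overline p+\sum_{i=1}^4\langle p_i,y^i\rangle$, with $\overline p$ its
mean and $p_i$ symmetric and traceless. If $p(y)=\langle T,y^4\rangle$, then
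$p_4=[T]$, and $p_2$ is the traceless part of the quadratic form
$\nabla^2p/(2(n+4))$.

\subsection{The setting}

Let $C$ be a code with $N$ points, where $N_0\leq N\leq N_0+1$. Since we may
pass to subcodes, it suffices to show that $N=N_0$ and that $C$ has the
stated structure. We use the polynomials
\begin{align*}
F(t)&=t^4+\tfrac23st^3-s^2t^2=c_4Z_4+c_3Z_3+c_2Z_2+c_1Z_1+c_0,\\
h(t)&=(t-s)(t+s)^2=Z_3+sZ_2+h_1Z_1+h_0,
\end{align*}
whose coefficients are
\begin{gather*}
c_4=1,\qquad c_3=\frac{2s}3,\qquad c_2=\frac6{n+4}-s^2,\qquad c_1=\frac{2s}{n+2},\\
c_0=\frac{3-(n+2)s^2}{n(n+2)},\qquad h_1=\frac3{n+2}-s^2,\qquad
h_0=s\Big(\frac1n-s^2\Big).
\end{gather*}
Note that $N_0c_0=2(1-s^2)$ and that $h\leq0$ on $I$. Put
$\eta=\max(0,-h_0)$. The hypotheses give
\begin{equation}\label{num}
\begin{gathered}
s\leq\tfrac1{31},\qquad \sqrt s\leq0.18,\qquad ns\geq31,\qquad ns^2\leq1.004,\\
1\leq(n+2)s^2\leq1.006,\qquad N_0\leq1.004\,n(n+2),\qquad \eta N\leq0.11,\\
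c_2\geq\frac{4.97}n,\qquad \frac{1.99}n\leq h_1\leq\frac2{n+2}.
\end{gathered}
\end{equation}

Call $\pi=\{x,x'\}\subset C$ a \emph{pair} if $x\cdot x'<-9/10$. By
Lemma~\ref{lem:pf}, distinct pairs are disjoint. Let $L$ be the set of points
that lie in no pair. For a pair $\pi$ put
\[
w=w_\pi=\frac{x+x'}2,\qquad
\beta=\beta_\pi=\|w\|^2=w\cdot x=w\cdot x'=\frac{1+x\cdot x'}2<\frac1{20}.
\]

\subsection{The polynomial of a pair}

With $u=x\cdot y$ and $u'=x'\cdot y$, define
\[
f_\pi(y)=-\tfrac23(s-u)(s-u')(u^2-uu'+u'^2)-\tfrac19(u+u')^4.
\]
Then $f_\pi\leq0$ on $C\setminus\pi$. Expanding, and using
$u+u'=2w\cdot y$, we find
\begin{equation}\label{fpi}
f_\pi(y)=F(u)+F(u')-\tfrac{20}9(w\cdot y)(u^3+u'^3)+\tfrac43s^2(w\cdot y)^2.
\end{equation}

\begin{lemma}\label{lem:pair}
For every pair, $N\overline{f_\pi}-\sum_{y\in C}f_\pi(y)\geq2.6\,\beta$.
\end{lemma}

\begin{proof}
The mean of $(w\cdot y)u^3$ is $3\beta/(n(n+2))$, and that of $(w\cdot y)^2$
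is $\beta/n$. By \eqref{fpi} and \eqref{num},
\[
\overline{f_\pi}=2c_0-\frac{\beta\big(40-4(n+2)s^2\big)}{3n(n+2)}
\geq2c_0-\frac{12\beta}{n(n+2)}>0.
\]
Hence $N\overline{f_\pi}\geq N_0\overline{f_\pi}\geq4(1-s^2)-12.05\,\beta$. On
the other hand,
\begin{align*}
f_\pi(x)=f_\pi(x')&\leq(1-s)(1+s-2\beta)\big(2-4\beta+\tfrac83\beta^2\big)\\
&\leq2(1-s^2)-4(2-s-s^2)\beta+\tfrac{32}3\beta^2.
\end{align*}
Since $s\leq1/31$ and $\beta<1/20$, we obtain
$\sum_{y\in C}f_\pi(y)\leq4(1-s^2)-14.66\,\beta$.
\end{proof}

\subsection{The polynomial of an unpaired point}

For $x\in L$ and $t=x\cdot y$, define $f_x(y)=(t+\sqrt s)h(t)$. Then
\begin{equation}\label{fx}
f_x(y)=F(t)+\Big(\sqrt s+\frac s3\Big)Z_3(t)+s^{3/2}Z_2(t)+d_1Z_1(t)+\sqrt s\,h_0,
\end{equation}
where $d_1=\sqrt s\,h_1-s\big(s^2-\frac1{n+2}\big)$. By \eqref{num},
$0\leq d_1\leq\sqrt s\,h_1$. Put $\lambda=5/8-\sqrt s$, so that
$\lambda\geq0.44$.

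\begin{lemma}\label{lem:single}
For every $x\in L$,
\[
N\overline{f_x}-\sum_{y\in C}f_x(y)>\lambda\Big(\eta N+\sum_{y\in L}h(x\cdot y)\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{fx},
\[
N\overline{f_x}-\lambda\eta N\geq2(1-s^2)-\tfrac58\eta N>1.92.
\]
So it suffices to show that
\begin{equation}\label{local}
\sum_{y\in C\setminus L}(x\cdot y+\sqrt s)\,h(x\cdot y)
+\sum_{y\in L}\big(x\cdot y+\tfrac58\big)h(x\cdot y)\leq1.92.
\end{equation}
The term $y=x$ is $\frac{13}8h(1)\leq\frac{13}8(1+s)<1.68$. For $y\neq x$ put
$r=-x\cdot y$. A positive term is of one of the following three kinds.

(i) The point $y$ lies in a pair $\{y,y'\}$ with midpoint $w$, and
$r>\sqrt s$. Then $r=x\cdot y'-2w\cdot x\leq s+1/\sqrt5$. The term is
\[
(r-\sqrt s)(r+s)(r-s)^2\leq(r^2-s)/5.
\]

(ii) We have $y\in L$ and $5/8<r\leq3/4$. The term is at most
\[
r^3(r-\tfrac58)\leq\tfrac{27}{512}\leq(r^2-s)/5.
\]

(iii) We have $y\in L$ and $r>3/4$. There is at most one such $y$, and
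$r\leq9/10$ because $x$ lies in no pair. The term is at most
$r^3(r-\frac58)$.

If there is no term of kind (iii), Lemma~\ref{lem:pf} bounds the sum of the
positive terms with $y\neq x$ by $1/5$. If there is one, with value $r$, the
same lemma bounds this sum by
\[
r^3\big(r-\tfrac58\big)+\tfrac15(1-r^2).
\]
This function is increasing on $[3/4,9/10]$ and is less than $0.24$ at
$9/10$. In both cases \eqref{local} follows.
\end{proof}

\subsection{Summation over the code}

Put
\[
\Phi=\sum_\pi f_\pi+\sum_{x\in L}f_x,\qquad
\Delta(y)=\Phi(y)-\sum_{x\in C}F(x\cdot y),\qquad
H_i=\sum_{x\in C}[x^i].
\]
Then $\Phi_i=c_iH_i+\Delta_i$ for $1\leq i\leq4$. Completing the square gives
\begin{equation}\label{square}
N\overline\Phi-\sum_{y\in C}\Phi(y)
=-\sum_{i=1}^4\langle c_iH_i+\Delta_i,H_i\rangle
\leq E:=\sum_{i=1}^4\frac{\|\Delta_i\|^2}{4c_i}.
\end{equation}

\begin{lemma}\label{lem:error}
We have
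$\displaystyle E\leq2.5\sum_\pi\beta_\pi
+\lambda\sum_{x\in L}\Big(\eta N+\sum_{y\in L}h(x\cdot y)\Big)$.
\end{lemma}

\begin{proof}
Write $b=\sum_\pi\beta_\pi$ and $L_i=\sum_{x\in L}[x^i]$. Define
\[
Y=\sum_\pi w\otimes([x^3]+[x'^3]),\qquad
W=\sum_\pi w\otimes w,\qquad
V=\sum_\pi\beta\,([x^2]+[x'^2]).
\]
The Laplacian of $(w\cdot y)(u^3+u'^3)$ is
$6\beta(u^2+u'^2)+12(w\cdot y)^2$. Hence \eqref{fpi} and \eqref{fx} give
\begin{gather*}
\Delta_4=-\tfrac{20}9[Y],\qquad
\Delta_3=\Big(\sqrt s+\frac s3\Big)L_3,\qquad \Delta_1=d_1L_1,\\
\Delta_2=-\nu\,[W]-\frac{20}{3(n+4)}V+s^{3/2}L_2,
\end{gather*}
where $\nu=\frac{40}{3(n+4)}-\frac43s^2$ lies in $(0,12/n]$. To $\Delta_2$ we
apply the inequality
\[
\|T_1+T_2+T_3\|^2\leq\tfrac43\|T_1\|^2+8\|T_2\|^2+8\|T_3\|^2.
\]
With \eqref{num} this yields
\begin{align*}
E\leq{}&\frac{100}{81}\|Y\|^2+\frac{9.7}n\|W\|^2+\frac{18}n\|V\|^2\\
&+\frac38\Big(1+\frac{\sqrt s}3\Big)^2\|L_3\|^2
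+\frac{2s^2}{c_2}\,s\|L_2\|^2+\frac14h_1\|L_1\|^2.
\end{align*}
The first two coefficients are at most $5/4$ and $5h_1$. The three
coefficients in front of $\|L_3\|^2$, $s\|L_2\|^2$ and $h_1\|L_1\|^2$ are at
most $0.43<\lambda$. Therefore
\begin{equation}\label{E}
E\leq\frac54\big(\|Y\|^2+4h_1\|W\|^2\big)+\frac{18}n\|V\|^2
+\lambda\big(\|L_3\|^2+s\|L_2\|^2+h_1\|L_1\|^2\big).
\end{equation}

Consider the vectors $\varphi(x)=([x^3],\sqrt s\,[x^2],\sqrt{h_1}\,x)$. They
satisfy
\[
\langle\varphi(x),\varphi(y)\rangle=h(x\cdot y)-h_0\leq h(x\cdot y)+\eta.
\]
So the last parenthesis in \eqref{E} is
\[
\Big\|\sum_{x\in L}\varphi(x)\Big\|^2
\leq\sum_{x\in L}\Big(\eta N+\sum_{y\in L}h(x\cdot y)\Big).
\]

For a pair put $a_\pi=\varphi(x)+\varphi(x')$. Distinct pairs have
$\langle a_\pi,a_{\pi'}\rangle\leq4\eta$, since $h\leq0$ on $I$. With
$\tau=1-2\beta$,
\[
h(1)+h(-\tau)=(1-\tau^3)+s(1+\tau^2)-s^2(1-\tau)-2s^3\leq6\beta+2s\leq0.37.
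\]
Thus $\|a_\pi\|^2\leq0.74+4\eta$. There are at most $N/2$ pairs, so
Lemma~\ref{lem:bessel} gives
\[
\Big\|\sum_\pi v_\pi\otimes a_\pi\Big\|^2
\leq2(0.74+2\eta N)\sum_\pi\|v_\pi\|^2\leq1.92\sum_\pi\|v_\pi\|^2.
\]
Taking first $v_\pi=w_\pi$ and then $v_\pi=\beta_\pi$, we obtain
\[
\|Y\|^2+4h_1\|W\|^2\leq1.92\,b,\qquad
s\|V\|^2\leq1.92\sum_\pi\beta_\pi^2\leq0.096\,b.
\]
As $ns\geq31$, the first two terms of \eqref{E} add up to at most
$2.4\,b+0.06\,b\leq2.5\,b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Lemmas~\ref{lem:pair} and~\ref{lem:single} bound the left hand side of
\eqref{square} from below, and Lemma~\ref{lem:error} bounds its right hand
side from above. These bounds are compatible only if $L$ is empty and all
$\beta_\pi$ vanish. So $C$ is antipodal, $E=0$, and
$f_\pi(y)=2u^2(u^2-s^2)$. Now \eqref{square} reads
\[
\sum_\pi\Big(2(N-N_0)c_0-\sum_{y\in C\setminus\pi}f_\pi(y)\Big)\leq0.
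\]
Since $N\geq N_0$ and $f_\pi\leq0$ on $C\setminus\pi$, we conclude that
$N=N_0$ and that $f_\pi$ vanishes on $C\setminus\pi$. The latter means that
$u\in\{0,\pm s\}$.
\end{proof}

\section{Explicit Results}\label{results}

Table~6.1 gives the first cases of Theorem~\ref{th:sdp}(a) and
Proposition~\ref{prop:lp}. The ranges for $\gamma$ are rounded down.

\begin{table}[htb]
\begin{tabular}{c|c|c|c|c}
$k$ & $\xi_k$ & range & LP method, at least & SDP method\\
\hline
2 & $1$ & $0<\gamma<1$ & $(\gamma/2+o(1))\,n^{9/4}$ & $O(n^2)$\\
3 & $\sqrt3$ & $0<\gamma<1.168$ & $(\gamma/6+o(1))\,n^{13/4}$ & $O(n^3)$\\
4 & $\sqrt{3+\sqrt6}$ & $0<\gamma<0.865$ & $(\gamma/24+o(1))\,n^{17/4}$ & $O(n^4)$\\
5 & $\sqrt{5+\sqrt{10}}$ & $0<\gamma<0.942$ & $(\gamma/120+o(1))\,n^{21/4}$ & $O(n^5)$\\
\end{tabular}
\\[0.3cm]
Table 6.1. Bounds on $A(n,\theta)$ for $\cos\theta=\xi_kn^{-1/2}+\gamma n^{-3/4}$.
\end{table}

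A binary code of length $n$ and minimal distance $d$ is a spherical code with
$s=1-2d/n$. So the bounds in the last column also hold for binary codes with
$d\geq\frac12(n-\xi_k\sqrt n-\gamma n^{1/4})$.

For $n=4^m$, the binary Kerdock code has $n^2$ words and minimal distance
$(n-\sqrt n)/2$. Combining it with Theorem~\ref{th:sdp}(b), for $k=2$ and
$\gamma=0$, determines the following asymptotics.

\begin{corollary}
Let $n$ tend to infinity through powers of $4$.

(a) If $0\leq\cos\theta-n^{-1/2}=o(n^{-3/4})$, then
$A(n,\theta)=(1+o(1))n^2$.

(b) If $0\leq(n-\sqrt n)/2-d=o(n^{1/4})$, then the largest binary code of
length $n$ and minimal distance at least $d$ has $(1+o(1))n^2$ words.
\end{corollary}

In the range of Theorem~\ref{th:exact}, Levenshtein's bound \cite{Le} is
\[
\frac{n(1-s)\big((n+2)(n+3)s^2+4(n+2)s-n+1\big)}{2s\,(3-(n+2)s^2)}.
\]
At the left end of the range, both this bound and $N_0$ equal $n(n+1)$. At
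the right end it is $(41/40+o(1))n^2$, while $N_0=n^2+n^{3/2}/20+O(n)$. The
constants $1024$ and $1/10$ in the theorem have not been optimized.

Three limitations should be stated. First, antipodal codes have $O(n^k)$
points for every fixed $s\sqrt n<\xi_{k+1}$, and for $k\geq2$ we do not know
whether the same holds for all codes. Our proof covers only the beginning of
this range. Second, Lemma~\ref{lem:error} compares two pairs, that is, four
points. So Theorem~\ref{th:exact} does not settle the conjecture
\cite[Conj.~1.4]{CLL} that three-point bounds prove the optimality of all
Kerdock spherical codes with $m\geq2$. Third, our results concern angles
close to $\pi/2$, and they give no new bound for the kissing number.

\end{document}
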